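\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{Quest}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{eg}[equation]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\flag}{\mathcal{F}}
\newcommand{\bx}{\mathbin{\Box}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Aut}{Aut}

\title[Doubly exponential discrete cubical homology]{Finite graphs with doubly exponential discrete cubical homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
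Counting singular cubes shows that the $n$th discrete cubical homology group of a finite graph has rank at most $2^{O(2^n)}$. We show that homology can be almost this large, and that it can contain arbitrary torsion. For every $\varepsilon>0$ we construct one finite, simply connected, bipartite graph $G$ such that, for every finitely generated abelian group $A$ and all large $n$, the group $H_n(G)$ has a direct summand consisting of at least $2^{2^{(1-\varepsilon)n}}$ copies of $A$. For this fixed graph it is PSPACE-complete to decide whether a given mod $p$ cycle is a boundary, and the ranks of its discrete homotopy groups are doubly exponential along a subsequence. The proof extends monophobicity from embedded cubes to singular cubes of unbounded dimension in a fixed graph.
\end{abstract}

\maketitle

\section{Introduction}

The discrete cubical homology groups $H_n(G)$ of a graph $G$ were defined by Barcelo, Capraro, and White \cite{BCW} as the homological counterpart of the discrete homotopy groups $A_n(G)$ of \cite{BKLW}. Their chains are generated by all graph maps from cubes to $G$, injective or not. A finite graph therefore has chains in every degree, and counting them gives the estimate
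\begin{equation}\label{eq:trivial}
\rank H_n(G)\le \abs{V(G)}^{2^n}.
\end{equation}

The size of the chain groups is the main obstacle to computation. The Greene sphere has ten vertices and more than $6\times10^{12}$ singular $5$-cubes, and its fourth homology group was reached only recently, by Ebel, Kapulkin, and Kershaw \cite{EKK}.

The groups which have been computed, on the other hand, are small. Barcelo, Greene, Jarrah, and Welker proved that a graph without triangles and squares has no homology above degree $1$, and they conjectured that the homology of any finite graph vanishes in all large degrees \cite{BGJW19}, \cite[Conj.~1.2]{BGJW21}. Jamil and Behrens \cite{JB} ask when $H_*(G)$ agrees with the homology of the finite complex $CW^\Box(G)$ obtained by filling in the subcubes of $G$, and whether the dimension of the largest subcube controls the vanishing of homology. There are also realization theorems. Carranza and Kapulkin model every homotopy $n$-type by a graph \cite{CK26}, and Wille constructs Eilenberg--MacLane graphs \cite{Wille}. In both cases the graph changes with the group and the degree to be realized. This leaves a basic question.

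\begin{Quest}\label{quest:main}
How large, and how complicated, can $H_n(G)$ be when the finite graph $G$ is fixed and $n$ tends to infinity?
\end{Quest}

In this paper we show that (\ref{eq:trivial}) is close to the truth. Our main result (Theorem~\ref{thm:main}) gives, for each $\varepsilon>0$, a finite connected bipartite graph $G$ with $A_1(G)=0$ and the following property. For \emph{every} finitely generated abelian group $A$, and for all sufficiently large $n$,
\begin{equation}\label{eq:main}
A^{\oplus N}\ \text{ is a direct summand of }\ H_n(G),\ \text{ with }\ N\ge 2^{2^{(1-\varepsilon)n}}.
\end{equation}
By (\ref{eq:trivial}), the constant $1-\varepsilon$ cannot be replaced by any number greater than $1$. In particular the vanishing conjecture fails, but (\ref{eq:main}) rules out much more. No chain complex whose ranks grow like $2^{2^{o(n)}}$ can compute the homology of $G$, even rationally, and the torsion of a single graph can contain every finite abelian group.

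The same graph has two further properties. For every $\varepsilon'>\varepsilon$ we will deduce (Corollary~\ref{cor:homotopy}) that
$$\rank A_n(G)\ge 2^{2^{(1-\varepsilon')n}}\qquad\text{for infinitely many $n$}.$$
By contrast, the ranks of the homotopy groups of a simply connected finite complex grow at most exponentially \cite{FHT}. We will also show (Theorem~\ref{thm:pspace}) that deciding whether an explicitly given mod $p$ cycle of $G$ is a boundary is PSPACE-complete. The difficulty of computing with discrete cubical homology is thus not only an artifact of the chosen chain complex.

Our starting point is the notion of monophobicity, due to Greene and Jamil \cite{GJ}, which grew out of \cite[Thm.~6.1]{BGJW19} and is developed further in \cite{JB}. If an embedded $n$-cube is monophobic, then counting its occurrences with signs defines a cocycle. A finite graph has embedded cubes in only finitely many dimensions, so this method is confined to a bounded range of degrees.

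We remove this restriction. We construct one finite graph $W$ and singular cubes $\omega\colon I^n\to W$, for all large $n$, which are far from injective but can be moved only in the ways that a monophobic cube can (Theorem~\ref{thm:rigid}). The directions of the cube are divided into boundedly many classes. A vertex of $W$ remembers one or two partial sums of the coordinates in each class, and the sum of the coordinates in certain other classes acts as a clock which decides which partial sums these are. No single vertex can tell the directions apart, but the cube as a whole can. Such a cube has room for exponentially many disjoint ``wires,'' each carrying a label which cannot be erased. Choosing the labels produces the classes in (\ref{eq:main}).

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} fixes notation and proves three elementary lemmas. In Section~\ref{sec:W} we define the graph $W$ and the cubes $\omega$, and in Section~\ref{sec:rigid} we classify the cubes close to $\omega$. In Section~\ref{sec:summand} we add labels, and show that the first homology of a very large graph of colorings splits off from $H_n(G)$. Section~\ref{sec:apps} contains the main theorem, its consequences, and some questions.

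\section{Preliminaries}\label{sec:prelim}

Graphs are simple and undirected. A \emph{graph map} sends adjacent vertices to equal or adjacent vertices. We call it \emph{strict} if it collapses no edge. The box product is written $G\bx G'$, and $\ZZ^J$ carries the usual grid graph structure, with unit vectors $\pm e_j$.

For a finite set $J$ of \emph{directions}, $I^J\subseteq\ZZ^J$ is the cube on the vertex set $\{0,1\}^J$. If $J$ is ordered and has $n$ elements, we identify $I^J$ with $I^n$. We write $v^j$ for the vertex obtained from $v$ by changing coordinate $j$, and $\abs v$ for the sum of the coordinates. A \emph{face} is obtained by fixing some coordinates, and a \emph{facet} by fixing one. Each $g\in\Aut(I^J)$ is a signed permutation, so it has a determinant $\det g=\pm1$. A \emph{quarter turn} in the directions $j,k$ rotates the square $I^{\{j,k\}}$ by one step and fixes the other coordinates. A quarter turn $\rho$ has determinant $1$, and every edge in direction $j$ or $k$ has the form $\{v,\rho v\}$.

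Let $Q_n(G)$ be the free abelian group on the graph maps $\sigma\colon I^n\to G$, with boundary
$$\partial\sigma=\sum_{i=1}^n(-1)^i(f_i^-\sigma-f_i^+\sigma),$$
where $f_i^-$ and $f_i^+$ set coordinate $i$ equal to $0$ and $1$. Let $C_*(G)$ be the quotient by the cubes which are independent of some coordinate. Its homology is $H_*(G)$. Two singular $n$-cubes $\sigma,\sigma'$ are \emph{close} if $\sigma(v)$ and $\sigma'(v)$ are equal or adjacent for every $v$. In that case $\sigma*\sigma'$ denotes the $(n+1)$-cube with $f_1^-$-face $\sigma$ and $f_1^+$-face $\sigma'$.

Let $X_G$ be the $2$-complex obtained by filling in the triangles and squares of a connected graph $G$. By \cite[Prop.~5.12]{BKLW} and \cite[Thm.~4.1]{BCW},
\begin{equation}\label{eq:low}
A_1(G)\cong\pi_1(X_G),\qquad H_1(G)\cong H_1(X_G).
\end{equation}
In $C_1(G)/\partial C_2(G)$, reversing an edge changes its sign.

Call a homomorphism $\kappa$ from $Q_n(G)$ to an abelian group \emph{alternating} if $\kappa(\sigma\circ g)=\det(g)\,\kappa(\sigma)$ for all $\sigma$ and all $g\in \Aut(I^n)$.

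\begin{lemma}\label{lem:alt}
If $\kappa$ is alternating, so is $\kappa\circ\partial$.
\end{lemma}

\begin{proof}
It suffices to check generators of $\Aut(I^{n+1})$. Reflecting coordinate $i$ exchanges $f_i^-$ with $f_i^+$ and reflects all other faces. Transposing coordinates $i$ and $i+1$ exchanges $f_i^\pm$ with $f_{i+1}^\pm$ and applies a transposition to all other faces. In both cases $\kappa\circ\partial$ changes sign.
\end{proof}

\begin{lemma}\label{lem:unit}
Let $\delta,\eta$ be unit vectors of $(\ZZ/6)^K$ with $\delta\ne-\eta$. If each of $\delta'$ and $\eta+\delta-\delta'$ is zero or a unit vector, then $\delta'\in\{\delta,\eta\}$.
\end{lemma}

\begin{proof}
In the product of $6$-cycles, $\eta+\delta$ has distance $2$ from the origin, and the only vertices between them are $\delta$ and $\eta$.
\end{proof}

The last lemma is the combinatorial reason that embedded cubes in a grid are monophobic; compare \cite{GJ} and the two cases in \cite[\S5]{JB}. We will apply it twice.

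\begin{lemma}\label{lem:pointer}
Let $P\subseteq I^K$ be a nonempty set of vertices and let $p\colon P\to K$ satisfy
$$v^k\in P\quad\text{and}\quad p(v^k)\in\{p(v),k\}\qquad\text{for all $v\in P$ and $k\ne p(v)$}.$$
Then either there is a direction $j$ such that $P$ contains a facet $\{v_j=\mathrm{const}\}$ on which $p=j$, or $P=I^K$ and $v\mapsto v^{p(v)}$ is a quarter turn.
\end{lemma}

\begin{proof}
Call a face $F\subseteq P$ a \emph{block} if $p$ is constant on $F$ and its value, the \emph{pointer} of $F$, is one of the coordinates fixed on $F$. Vertices of $P$ are blocks. Let $F$ be a block of maximal dimension, with pointer $j$ and set of fixed coordinates $E$.

For $k\in E\setminus\{j\}$, the parallel face $F^k$ lies in $P$, and $p$ takes values in $\{j,k\}$ on it. Applying the hypothesis along the edges of $F^k$ shows that $p$ is constant there. The value is not $j$, since then $F\cup F^k$ would be a larger block. So $F^k$ is a block of maximal dimension with pointer $k$.

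If $E\setminus\{j\}$ contained two elements $k,k'$, then applying this to $F^k$ and to $F^{k'}$ would give the face $F^{kk'}$ both pointers $k'$ and $k$. Hence $\abs E\le2$. If $E=\{j\}$ we have the first alternative. If $E=\{j,k\}$, then $F,F^k,F^{kj},F^j$ have pointers $j,k,j,k$, which is the second.
\end{proof}

In either alternative there is a block of codimension at most $2$.

\section{Singular cubes of every dimension in one finite graph}\label{sec:W}

Fix an integer $q\ge1$. We use \emph{classes} $0,1,\dots,9+q$. The classes $1,\dots,9$ are \emph{clock classes}, and the classes $10,\dots,9+q$ are \emph{data classes}. Write $\one_a$ for the basis vector of $(\ZZ/6)^{10+q}$ belonging to the class $a$.

\begin{defn}\label{defn:W}
A vertex of $W$ consists of a \emph{counter} $h_a\in\ZZ/6$ for each class $a$, with $h_0\in\{0,1\}$, together with a \emph{register} $r_a\in(\ZZ/6)^2$ and a \emph{flag} $\flag_a\subseteq\{0,1\}^2$ for each class $a\ne0$. The \emph{phase} of $a\neq 0$ is the residue mod $3$ of the sum of the counters of the clock classes other than $a$. When the phase of $a$ is $0$, we require that the two entries of $r_a$ are equal and that $\flag_a=\{(0,0),(1,1)\}$.

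Let $h=(h_a)_a$. Vertices $w,w'$ with $h(w')=h(w)+\one_b$ are joined by an edge, said to be \emph{of class $b$}, if the following hold for all $a\ne0$.
\begin{enumerate}[label=(E\arabic*)]
\item If $a=b$, then $\flag_a(w')=\flag_a(w)$, and the \emph{increment} $r_a(w')-r_a(w)$ belongs to this flag.
\item If $a\ne b$ and the phases of $a$ at $w$ and $w'$ are equal, or are $1$ and $2$, then $r_a$ and $\flag_a$ are the same at $w$ and $w'$.
\item If these phases are $0$ and $1$, the first entries of $r_a(w)$ and $r_a(w')$ agree. If they are $2$ and $0$, the second entries agree.
\end{enumerate}
There are no other edges.
\end{defn}

The graph $W$ is finite and bipartite, and $h$ is a strict map to a product of $6$-cycles. Edges of class $0$ change only $h_0$, so $W=I^1\bx W'$ for a graph $W'$. We record one consequence of (E2) and (E3).

\begin{lemma}\label{lem:common}
Suppose two vertices of $W$ have the same counters, the phase of $a$ at these vertices is $0$, and both are joined to a third vertex by edges of class other than $a$. Then they have the same register $r_a$.
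\end{lemma}

\begin{proof}
Each of the two registers has equal entries, and these agree with one and the same entry of $r_a$ at the third vertex.
\end{proof}

Now let $m$ be a positive multiple of $3$. Choose an ordered set of directions $J=\coprod_a J_a$, with $J_0=\{0\}$ first, such that
$$\abs{J_a}=m\ \text{ for clock classes},\qquad 1\le\abs{J_a}\le m\ \text{ for data classes}.$$
Put $n=\abs J$ and $J'=J\setminus\{0\}$. The graph $W$ does not depend on these choices.

If $j$ is the $i$th element of $J_a$, with $a\ne0$, let $\chi_j\colon\ZZ\to\{0,1\}$ be the function of period $4m$ given by
$$\chi_j(t)=\begin{cases}0,&0\le t<m+i,\\ 1,& m+i\le t<4m.\end{cases}$$
Since they jump at different places,
\begin{equation}\label{eq:indep}
\text{the $\chi_j$, $j\in J_a$, are linearly independent over $\ZZ/6$ on $\{m,\dots,2m\}$.}
\end{equation}
For $T\in\ZZ$ put
$$\theta_j(T)=\bigl(\chi_j(\lfloor T/3\rfloor),\ \chi_j(\lceil T/3\rceil)\bigr).$$
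For $a\neq0$, the \emph{time} $T_a(x)$ is the sum of the coordinates $x_j$ over all $j$ in clock classes other than $a$.

\begin{defn}
Define $\Phi\colon I^1\bx\ZZ^{J'}\to W$ by giving $\Phi(x)$ the counters, registers, and flags
$$h_a=\sum_{j\in J_a}x_j,\qquad r_a=\sum_{j\in J_a}x_j\,\theta_j(T_a(x)),\qquad \flag_a=\{\theta_j(T_a(x)):j\in J_a\},$$
where the last formula is used only when $3\nmid T_a(x)$. Let $\omega\colon I^J\to W$ be the restriction of $\Phi$ to the unit cube.
\end{defn}

The map $\Phi$ is a strict graph map. Indeed, increasing $x_j$ by one, for $j\in J_b$, leaves $T_b$ unchanged, and for $b\neq0$ it adds $\theta_j(T_b)$ to $r_b$. It increases every other $T_a$ by $0$ or $1$, and (E2) and (E3) follow from the definition of $\theta_j$. Note that $\omega=\mathrm{id}\bx\omega'$ for a strict map $\omega'\colon I^{J'}\to W'$.

\begin{eg}
Suppose the class $a$ has coordinates $x_1,x_2,x_3$. As $T_a$ runs from $3(m+1)$ to $3(m+2)$, the register $r_a$ takes the values
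$$(x_1,x_1),\quad(x_1,x_1+x_2),\quad(x_1,x_1+x_2),\quad(x_1+x_2,x_1+x_2).$$
During the two middle steps, edges in the three directions have increments $(1,1)$, $(0,1)$, and $(0,0)$. So the second direction is recognizable at those times.
\end{eg}

The map $\Phi$ is invariant under translation by the lattice
$$\Lambda=\{x\in(6\ZZ)^{J'}: T_a(x)\equiv0 \bmod 12m\ \text{ for all }a\ne0\}.$$
All data classes have the same time, so $\Lambda$ has index at most $6^n(12m)^{10}$.

\begin{lemma}\label{lem:prime}
\begin{enumerate}[label=(\alph*)]
\item For any two directions, $\omega$ is injective on some $2$-dimensional face spanned by those directions.
\item Let $x\in\ZZ^{J'}$ and $g\in\Aut(I^J)$. If $\Phi(x+v)=\omega(gv)$ for all $v\in I^J$, then $x\in\Lambda$ and $g=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The time $T_a$ does not involve the coordinates in $J_a$, and it takes every value between $0$ and $8m$ on $I^J$.

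(a) If the directions lie in different classes, the counters separate the four vertices of any such face. If $j,k\in J_a$, choose $t\in[m,2m]$ with $\chi_j(t)\ne\chi_k(t)$, and a face on which $T_a=3t$. Its two vertices with equal counters have different registers $r_a$.

(b) Comparing counters, $g$ preserves the class and the orientation of every edge. So $g$ permutes the coordinates within each class, and $T_a(gv)=T_a(v)$. Let $E_a\subseteq\ZZ/12m$ be the set of times at which $\flag_a$ contains $(0,1)$. It is nonempty and lies between $3m$ and $6m$. Comparing flags, translation by $T_a(x)$ carries $E_a$ into itself. Since $E_a$ lies in less than half of the circle $\ZZ/12m$, it follows that $T_a(x)\equiv0$. Comparing registers and using (\ref{eq:indep}), we now get $x+v\equiv gv \bmod 6$ for all $v$. Hence $x\equiv0\bmod 6$ and $g=1$.
\end{proof}

\section{Monophobicity of the singular cubes $\omega$}\label{sec:rigid}

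The main result of this section says that $\omega$ behaves as though it were a unit cube in $\ZZ^n$.

\begin{theorem}\label{thm:rigid}
Let $\psi\colon I^J\to W$ be a graph map which is close to $\omega$. Then one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item $\psi=\omega$.
\item There are $j\in J$ and $o\in\{0,1\}$ such that $\psi(v)=\omega(v^j)$ whenever $v_j=o$.
\item $\psi=\omega\circ\rho$ for a quarter turn $\rho$.
\end{enumerate}
\end{theorem}

We prove this through three lemmas. Using the counters alone, we first find a large face all of whose vertices move in the same class. On that face a clock runs through its whole schedule, which identifies the motion with a single direction of $J$. We then show that this information passes to parallel faces, so that Lemma~\ref{lem:pointer} applies.

Assume from now on that $\psi\ne\omega$, and put
$$\delta(v)=h\psi(v)-h\omega(v).$$
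This is a unit vector unless $\psi(v)=\omega(v)$. Let $u,v$ be adjacent, and let $\eta=h\omega(v)-h\omega(u)$. Since $h\psi(v)-h\psi(u)=\eta+\delta(v)-\delta(u)$, Lemma~\ref{lem:unit} gives the rule
\begin{equation}\label{eq:rule}
\delta(v)\notin\{0,-\eta\}\quad\Longrightarrow\quad\delta(u)\in\{\delta(v),\eta\}.
\end{equation}
In words, $u$ either follows $v$ or turns toward it.

\begin{lemma}\label{lem:exists}
There is a decomposition $J=K\amalg Z$, where $Z$ is a union of seven clock classes, and a vertex $y\in I^K$, such that $z\mapsto\delta(y,z)$ is constant on $I^Z$ with value $\pm\one_a$ for some class $a$ with $J_a\subseteq K$.
\end{lemma}

\begin{proof}
Consider a path in $I^J$ along which $h\omega$ changes by the same unit vector $\mu$ at each step, and suppose that $\delta\notin\{0,\mu\}$ at its first vertex. By (\ref{eq:rule}), $\delta$ keeps its initial value along the path until it possibly becomes $-\mu$, and from then on it remains $-\mu$. We use this observation throughout the proof.

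Call $v$ a \emph{corner} if it is constant on each $J_a$. The corners form a cube whose directions are the classes. Call $v$ \emph{inward}, with pointer $a$, if either $\delta(v)=\one_a$ and $v$ is $0$ on $J_a$, or $\delta(v)=-\one_a$ and $v$ is $1$ on $J_a$.

There is an inward corner. Indeed, start from any $v$ with $\delta(v)\ne0$ and move as far as possible with $\mu=-\delta(v)$. This gives an inward vertex. Then, for each class $b$ on which the vertex is not yet constant, move as far as possible with $\mu=\one_b$. The vertex remains inward after each of these moves.

Similarly, if an inward corner has pointer $a$ and we change all coordinates in a class $b\ne a$, we reach an inward corner with pointer $a$ or $b$. So Lemma~\ref{lem:pointer} applies to the inward corners. It gives a face of the cube of corners on which $\delta$ is a constant $\pm\one_a$, and on which at most two classes are fixed, one of them being $a$.

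Let $Z$ consist of seven clock classes which are not fixed on this face, and let $y$ be the $K$-part of one of its corners. Then $\delta(y,z)=\pm\one_a$ whenever $z$ is constant on each of the seven classes. For general $z$, induct on the number of classes on which it is not constant. If $c$ is such a class, then $(y,z)$ lies on a path with $\mu=\one_c$ at both ends of which $\delta$ has the required value. So $\delta$ has that value on the whole path.
\end{proof}

Fix this decomposition. Call a vertex $y\in I^K$ \emph{uniform} if it has the property in Lemma~\ref{lem:exists}. For every $y\in I^K$ and every class $a\ne0$ in $K$, the time $T_a(y,z)$ is $\abs z$ plus a constant between $0$ and $2m$. Since $0\le \abs z\le7m$, this time lies in $[0,9m]$, and
\begin{equation}\label{eq:level}
\text{for $m\le t\le2m$, the set $\{z:T_a(y,z)=3t\}$ is a level $\abs z=d$ with $m\le d\le6m$.}
\end{equation}

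\begin{lemma}\label{lem:read}
Let $y\in I^K$, let $a\ne0$ be a class in $K$, and let $s=\pm1$. Let $f,f'\colon I^Z\to W$ be close graph maps with $hf'-hf=s\one_a$. Suppose that $f$ sends every edge to an edge of class other than $a$, and that the phase and flag of $a$ at $f(z)$ are those at $\omega(y,z)$. Then there is a unique $j\in J_a$ such that
$$r_af'(z)-r_af(z)=s\,\theta_j(T_a(y,z))\qquad\text{for all $z$}.$$
\end{lemma}

\begin{proof}
Write $T(z)=T_a(y,z)$ and $\xi(z)=s\,(r_af'(z)-r_af(z))$. By (E1), $\xi(z)$ lies in the flag of $a$ at $\omega(y,z)$. Attach the first entry of $\xi(z)$ to the integer $\lfloor T(z)/3\rfloor$ and the second to $\lceil T(z)/3\rceil$. When these integers coincide, so do the entries.

Thus $z$ has an entry attached to $t$ exactly when $\abs{T(z)-3t}\le2$. The set of such $z$ is connected, since it consists of at least two consecutive levels of $I^Z$ or of at most one vertex. By (E2) and (E3), applied to both $f$ and $f'$, the entry attached to $t$ is constant along the edges in this set. Call its value $\zeta(t)\in\{0,1\}$.

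The function $\zeta$ is defined on an interval which contains $[m,2m]$ and is contained in $[0,3m]$. For consecutive $t,t+1$ in this interval, some $z$ has $T(z)\in\{3t+1,3t+2\}$. The flag at that vertex shows that
$$(\zeta(t),\zeta(t+1))=(\chi_j(t),\chi_j(t+1))\qquad\text{for some $j\in J_a$, depending on $t$}.$$
On $[0,3m]$ every $\chi_j$ is nondecreasing, with $\chi_j(m)=0$ and $\chi_j(2m)=1$. So the same is true of $\zeta$. It therefore has exactly one jump, which is the jump of some $\chi_j$, and $\zeta$ agrees with this $\chi_j$. Uniqueness follows from (\ref{eq:indep}).
\end{proof}

Let $y$ be uniform, with $\delta(y,\cdot)=s\one_a$. If $a\ne0$, Lemma~\ref{lem:read} applied to $f=\omega(y,\cdot)$ and $f'=\psi(y,\cdot)$ gives a direction $j\in J_a$. If $a=0$, put $j=0$. We call
$$d(y)=se_j\in\ZZ^K$$
the \emph{displacement} of $y$.

\begin{lemma}\label{lem:spread}
Let $y$ be uniform, and let $y'\in I^K$ be a neighbor of $y$ with $y'\ne y+d(y)$. Then $y'$ is uniform, and $d(y')\in\{d(y),\,y-y'\}$.
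\end{lemma}

\begin{proof}
Write $d(y)=se_j$ with $j\in J_a$, and $y-y'=s'e_k$ with $k\in J_b$. We cannot have $a=b=0$, because $h_0\in\{0,1\}$ would then force $y'=y+d(y)$.

\smallskip\noindent\textbf{The vertex $y'$ is uniform.}
It is enough to show that each $\delta(y',z)$ is a unit vector belonging to a class in $K$. Rule (\ref{eq:rule}), applied along the edges of $I^Z$, then makes it constant. If $s\one_a\ne-s'\one_b$, the claim is immediate from (\ref{eq:rule}).

Otherwise $a=b\ne0$ and $y'=y+se_k$ with $k\ne j$. Choose $t\in[m,2m]$ with $\chi_j(t)\ne\chi_k(t)$, and let $T_a(y,z)=3t$. The vertices $\psi(y,z)$ and $\omega(y',z)$ have the same counters and different registers $r_a$. So they are distinct and not adjacent, and $\psi(y',z)$ is a common neighbor. By Lemma~\ref{lem:common}, it is joined to them by edges of class $a$. Hence, by (\ref{eq:level}), $\delta(y',z)\in\{\pm\one_a\}$ on a whole level $\abs z=d$ with $m\le d\le6m$.

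A vertex of level greater than $m$ has lower neighbors in two different classes of $Z$, and it cannot turn toward both. So (\ref{eq:rule}) carries the condition $\delta(y',z)\in\{\pm\one_a\}$ upward through all higher levels. A vertex of level less than $6m$ has upper neighbors in two different classes, so the condition also spreads downward.

\smallskip
Write $d(y')=s''e_{j'}$. It remains to identify this vector.

\smallskip\noindent\textbf{The case $a\ne b$.}
By (\ref{eq:rule}), $\delta(y',\cdot)$ is $s\one_a$ or $s'\one_b$. If the class which occurs is $0$, there is nothing more to prove, so suppose it is not. Let $t\in[m,2m]$.

In the first case, choose $z$ with $T_a(y,z)=3t$. The edges from $\omega(y,z)$ to $\omega(y',z)$ and from $\psi(y,z)$ to $\psi(y',z)$ both have class $b$, and they change the phase of $a$ in the same way. So both preserve the entry of $r_a$ attached to $t$. Subtracting, we get $\chi_{j'}(t)=\chi_j(t)$. As $t$ was arbitrary, $d(y')=d(y)$.

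In the second case, choose $z$ with $T_b(y,z)=3t$. The vertices $\psi(y',z)$ and $\omega(y,z)$ have the same counters, and both are joined to $\psi(y,z)$ by edges of class $a$. By Lemma~\ref{lem:common} they have the same register $r_b$. Subtracting $r_b\omega(y',z)$, we get $\chi_{j'}(t)=\chi_k(t)$. So $d(y')=y-y'$.

\smallskip\noindent\textbf{The case $a=b$.}
Here $j'\in J_a$. The counters of $\psi(y,z)$ and $\psi(y',z)$ differ by $(s'+s-s'')\one_a$. This is an odd multiple of $\one_a$, so it must be $\pm\one_a$. By (E1), we may apply Lemma~\ref{lem:read} to $\psi(y',\cdot)$ and $\psi(y,\cdot)$. It gives $i\in J_a$ with
$$s'\chi_k+s\chi_j-s''\chi_{j'}\equiv\pm\chi_i \pmod 6\qquad\text{on }[m,2m].$$
By (\ref{eq:indep}), $(y-y')+d(y)-d(y')$ is a unit vector mod $6$. The conclusion follows from Lemma~\ref{lem:unit}.
\end{proof}

\begin{proof}[\textbf{Completion of the proof of Theorem~\ref{thm:rigid}}]
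Let $P$ be the set of uniform $y$ with $y+d(y)\in I^K$, and let $p(y)$ be the direction of $d(y)$. There is a uniform $y$ by Lemma~\ref{lem:exists}. If it is not in $P$, then $y-d(y)$ is, by Lemma~\ref{lem:spread}. The same lemma verifies the hypothesis of Lemma~\ref{lem:pointer}. It therefore suffices to prove the following: if $F\subseteq P$ is a block of codimension at most $2$ with pointer $j$, then
$$\psi(v)=\omega(v^j)\qquad\text{for all }v\in F\times I^Z.$$

Let $se_j$ be the displacement on $F$, with $j\in J_a$. Both $\psi(v)$ and $\omega(v^j)$ are joined to $\omega(v)$ by edges of class $a$. They have the same counters and, if $a\neq0$, the same register and flag in class $a$.

Let $b\notin\{0,a\}$. By (E2) and (E3), the register and flag of $b$ at the far end of such an edge are determined by $\omega(v)$ and the counters, unless the edge moves the phase of $b$ away from $0$. In this remaining case $a$ is a clock class and $3\mid T_b(v)$.

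Suppose $s=1$, so that $v_j=0$. The number of coordinates counted by $T_b$ is a multiple of $3$. So the number of zeros of $v$ among them is a positive multiple of $3$. At most two of these coordinates are fixed on $F\times I^Z$, so we may change one which is not fixed. This gives a neighbor $u\in F\times I^Z$ of $v$ at which $b$ has phase $1$. By the previous paragraph, $\psi(u)$ and $\omega(u^j)$ have the same register and flag in class $b$.

The edges from $\psi(v)$ to $\psi(u)$ and from $\omega(v^j)$ to $\omega(u^j)$ take the phase of $b$ from $1$ to $2$. By (E2) they preserve its register and flag. So these also agree at $\psi(v)$ and $\omega(v^j)$. For $s=-1$, exchange the roles of zeros and ones, and of the phases $1$ and $2$.
\end{proof}

\section{$H_1$ of a graph of colorings as a summand of $H_n$}\label{sec:summand}

We now attach labels to the vertices of $W$. Fix a finite nonempty set $\Sigma$ with two symmetric relations $R$ and $D$.

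Call a vertex of $W$ \emph{even} if all its data counters are even. We single out two kinds of edges among those having an even endpoint.
\begin{itemize}
\item A \emph{copy edge} is one of a clock class, or one of a data class with increment $(0,1)$.
\item A \emph{check edge} is one of a data class $a$, such that $(0,1)\in\flag_a$ but the increment is not $(0,1)$.
\end{itemize}

\begin{defn}
The graph $U$ has vertex set $V(W)\times\Sigma$. Vertices $(w,\ell)$ and $(w',\ell')$ are adjacent if $ww'$ is an edge of $W$ and
\begin{align*}
\ell&=\ell' &&\text{if it is a copy edge},\\
(\ell,\ell')&\in R&&\text{if it is a check edge},\\
(\ell,\ell')&\in D&&\text{if it has class $0$}.
\end{align*}
\end{defn}

The projection $\pi\colon U\to W$ is strict, so $U$ is bipartite. We enlarge $U$ to a simply connected graph $G$ as follows. Attach a pendant vertex to each component of $U$, and join all the pendant vertices to one further vertex. Next take each fundamental cycle $u_1,\dots,u_{2k}$ of a spanning forest of $U$. Add a new cycle $u'_1,\dots,u'_{2k}$, the edges $u_iu_i'$, and a new vertex adjacent to $u_2',u_4',\dots,u'_{2k}$. The graph $G$ is finite, connected, and bipartite. The added squares fill each fundamental cycle with a disk, so $A_1(G)=0$ by (\ref{eq:low}).

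Let $U^+\subseteq G$ be the subgraph induced on $U$ and its neighbors, and call the vertices of $U^+\setminus U$ \emph{new}. Each new vertex has exactly one neighbor in $U$ and at most two new neighbors. Sending it to its neighbor in $U$ defines a retraction $U^+\to U$, which we denote by a bar.

The graph $G$ depends only on $q$ and $(\Sigma,R,D)$. The next two graphs depend also on $J$. Let $Y\subseteq J$ be the union of the data classes.

\begin{defn}
The vertices of $\Gamma$ are the $y\in I^Y$ having even weight on each data class. Two of them are adjacent if they differ in exactly two coordinates, both in the same class. A \emph{coloring} is a function $\lambda\colon V(\Gamma)\to\Sigma$ sending adjacent vertices to $R$-related labels.

The bipartite graph $B$ has as vertices the pairs $(o,\lambda)$, where $o\in\{0,1\}$ and $\lambda$ is a coloring. It has an edge between $(0,\lambda)$ and $(1,\lambda')$ when $(\lambda(y),\lambda'(y))\in D$ for all $y$.
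\end{defn}

Note that $\Gamma$ has $2^{\abs Y-q}$ vertices.

\begin{theorem}\label{thm:summand}
There is a split injection $\iota_*\colon H_1(B)\to H_n(G)$. It remains injective with coefficients in any abelian group.
\end{theorem}

We will construct a chain map $\iota$, and a cocycle $\kappa$ which detects its image. The cocycle is a version of the signed count used by Greene and Jamil \cite{GJ}.

All data classes have the same time $T$. Say that $j\in Y$ is \emph{current} at $x$ if $\theta_j(T(x))=(0,1)$. This depends only on the clock coordinates of $x$. At most one direction in each data class is current at $x$, and every $j\in Y$ is current at some vertex of $I^J$.

\subsection*{The chain map}
For $x\in\ZZ^{J'}$, let $y\in I^Y$ be the reduction mod $2$ of its data coordinates. Define a vertex $\nu(x)$ of $\Gamma$ as follows. If $y\in\Gamma$, put $\nu(x)=y$. If $y$ has odd weight on exactly one class, and that class has a current direction $j$, put $\nu(x)=y^j$. In all other cases put $\nu(x)=0$.

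The function $\nu$ is $\Lambda$-invariant. It is constant on the edges which $\Phi$ sends to copy edges. If $\Phi$ sends an edge in direction $k$ to a check edge, then $\nu$ takes the values $y$ and $y^{jk}$ at its ends, where $j\neq k$ is the current direction in the class of $k$. These values are adjacent in $\Gamma$. Hence
$$\Psi\colon B\bx\ZZ^{J'}\to U,\qquad\Psi\bigl((o,\lambda),x\bigr)=\bigl(\Phi(o,x),\,\lambda(\nu(x))\bigr),$$
is a $\Lambda$-invariant graph map. For a singular $i$-cube $\beta$ of $B$, put
$$\iota(\beta)=\sum_{x\in\ZZ^{J'}/\Lambda}\Bigl[(u,v)\mapsto\Psi(\beta(u),x+v)\Bigr]\in C_{i+n-1}(G).$$
In $\partial\iota(\beta)$, the faces in the directions $J'$ cancel in pairs. So $\iota$ is a chain map.

\subsection*{The cocycle}
For $o\in\{0,1\}$ and $y\in\Gamma$, let the \emph{wire} $L(o,y)\subseteq I^J$ be the following subgraph. It consists of the face on which $v_0=o$ and the data coordinates are $y$, together with all edges $\{v,v^j\}$ for which $v$ lies in this face and $j$ is current at $v$. Then
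\begin{equation}\label{eq:wire}
\begin{gathered}
\text{each wire is connected, $\omega$ sends its edges to copy edges,}\\
\text{and it contains an edge in every direction $j\ne0$.}
\end{gathered}
\end{equation}

Let $\sigma\colon I^J\to U$ be a lift of $\omega$. Its label is constant on $L(o,y)$, say equal to $\lambda_o(y)$. Suppose $y$ and $y^{jk}$ are adjacent in $\Gamma$, and choose $v$ in the face of $L(o,y)$ with $j$ current. Then $v^j\in L(o,y)$, $v^{jk}\in L(o,y^{jk})$, and $\omega$ sends the edge between them to a check edge. So $\lambda_0$ and $\lambda_1$ are colorings. The edges of class $0$ show that $(0,\lambda_0)$ and $(1,\lambda_1)$ are adjacent in $B$. Let $e(\sigma)$ be the edge from the first to the second.

Call an $n$-cube of $G$ \emph{special} if it equals $\sigma\circ g$ for a lift $\sigma$ of $\omega$ and some $g\in\Aut(I^J)$. By Lemma~\ref{lem:prime}(b), this expression is unique. Define
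$$\kappa\colon C_n(G)\to C_1(B)/\partial C_2(B),\qquad\kappa(\sigma\circ g)=\det(g)\,e(\sigma),$$
with $\kappa=0$ on cubes which are not special. Special cubes are nondegenerate, so $\kappa$ is well defined, and it is alternating.

\begin{lemma}\label{lem:cocycle}
We have $\kappa(\partial\tau)=0$ for every singular $(n+1)$-cube $\tau$ of $G$.
\end{lemma}

\begin{proof}
We may assume that $\tau$ has a special facet. By Lemma~\ref{lem:alt}, we may then assume that $\tau=\sigma*\sigma'$, where $\sigma$ is a lift of $\omega$. The cube $\sigma'$ lies in $U^+$, and $\psi=\pi\bar\sigma'$ is close to $\omega$. If $\sigma'(v)$ is new, then $\bar\sigma'(v)=\sigma(v)$, so $\psi(v)=\omega(v)$. We go through the cases of Theorem~\ref{thm:rigid}.

\smallskip\noindent\textbf{Case (i).}
As $\pi$ is strict, $\bar\sigma'=\sigma$. Suppose that some $\sigma'(v)$ is new. Its only neighbor in $U$ is $\sigma(v)$, so $\sigma'(u)$ is new for every neighbor $u$ of $v$. Taking neighbors in three different classes gives $\sigma'(v)$ three distinct new neighbors, which is impossible. So $\sigma'=\sigma$, and $\tau$ is degenerate.

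\smallskip\noindent\textbf{Case (iii).}
Here $\sigma'=\sigma''\circ\rho$ for a lift $\sigma''$ of $\omega$. Let $\rho$ turn the directions $j$ and $k$. The map $\pi\tau$ is noninjective on every square spanned by the extra direction of $\tau$ and one of $j,k$. By Lemma~\ref{lem:prime}(a), no facet of $\tau$ other than $\sigma$ and $\sigma'$ is special.

One of $j,k$ is nonzero, so by (\ref{eq:wire}) each wire contains an edge $\{v,\rho v\}$. The vertices $\sigma(v)$ and $\sigma'(v)=\sigma''(\rho v)$ are adjacent over a copy edge, so they have the same label. Thus $e(\sigma)=e(\sigma'')$. Since $\det\rho=1$, we get $\kappa(\partial\tau)=0$.

\smallskip\noindent\textbf{Case (ii).}
Let $\alpha$ and $\gamma$ be the restrictions of $\sigma$ to $v_j=o$ and $v_j=1-o$. Let $\gamma'$ and $\beta$ be the corresponding restrictions of $\sigma'$. Then $\gamma'$ lies in $U$ and $\pi\gamma'=\pi\gamma$. By Lemma~\ref{lem:prime}(a), no facet containing both the direction $j$ and the extra direction is special. Hence
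\begin{equation}\label{eq:four}
\pm\kappa(\partial\tau)=\kappa(\alpha*\gamma)+\kappa(\gamma*\beta)-\kappa(\gamma'*\beta)-\kappa(\alpha*\gamma').
\end{equation}

Suppose first that $j\ne0$. By (\ref{eq:wire}), a facet in a nonzero direction meets every wire. So $\kappa$ takes the same value on two special cubes which have the same projection to $W$ and agree on a facet containing edges of class $0$. This shows that the first and last terms of (\ref{eq:four}) cancel. The two middle cubes are either both not special, or both special with the same projection and the common facet $\beta$. So the middle terms cancel too.

Now suppose that $j=0$. The labels on the wires make $\alpha,\gamma,\gamma'$ into vertices $[\alpha],[\gamma],[\gamma']$ of $B$. If $\beta$ lies in $U$ and $\pi\beta=\pi\alpha$, then it also gives a vertex $[\beta]$. In that case (\ref{eq:four}) is the closed walk $[\alpha],[\gamma],[\beta],[\gamma']$, which is the boundary of a singular square in $B$.

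Otherwise $\gamma*\beta$ and $\gamma'*\beta$ are not special. Indeed, $\gamma$ has no edges of class $0$, so in a special cube with facet $\gamma$ or $\gamma'$ the opposite facet must project to $\pi\alpha$. It remains to prove that $[\gamma]=[\gamma']$.

The cube $\bar\beta$ is close to both $\gamma$ and $\gamma'$. We have $\pi\bar\beta\ne\pi\alpha$, since $\bar\beta$ agrees with $\gamma$ wherever $\beta$ is new. Let $\psi'\colon I^{J'}\to W'$ be the $W'$-component of $\pi\bar\beta$.

If $\psi'=\omega'$, then the $I^1$-component of $\pi\bar\beta$ is constant, because $\omega'$ is strict. Hence $\pi\bar\beta=\pi\gamma$, and $\gamma=\bar\beta=\gamma'$ because $\pi$ is strict.

If $\psi'\ne\omega'$, apply Theorem~\ref{thm:rigid} to $\mathrm{id}\bx\psi'$, which has the same counter $h_0$ as $\omega$. We obtain a direction $i\ne0$ such that every edge in direction $i$ can be written as $\{v,u\}$ with $\psi'(v)=\omega'(u)$. Choose such an edge in a given wire. Then $\bar\beta(v)$ is joined to both $\gamma(v)$ and $\gamma'(v)$ over a copy edge. So $\gamma$ and $\gamma'$ have the same label on that wire, as required.
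\end{proof}

\begin{proof}[\textbf{Completion of the proof of Theorem~\ref{thm:summand}}]
Let $\beta$ be an edge of $B$ from $(0,\lambda)$ to $(1,\lambda')$. By Lemma~\ref{lem:prime}(b), the only special term of $\iota(\beta)$ is the one with $x\in\Lambda$. That term is a lift $\sigma$ of $\omega$ with $e(\sigma)=\beta$. Reversing $\beta$ changes the sign of both $\kappa\iota(\beta)$ and the class of $\beta$. So $\kappa\iota$ is the quotient map $C_1(B)\to C_1(B)/\partial C_2(B)$.

By Lemma~\ref{lem:cocycle}, the inclusion $H_1(B)\hookrightarrow C_1(B)/\partial C_2(B)$ therefore factors through $\iota_*$, and this holds with any coefficients. Over $\ZZ$ the inclusion splits, because its cokernel is a subgroup of the free group $C_0(B)$.
\end{proof}

\section{Applications and questions}\label{sec:apps}

It remains to choose the labels so that $B$ has the homology we want.

A \emph{constraint system} over a finite set $\Omega$ consists of a finite $3$-colorable graph $\Delta$, a set of permitted pairs of values in $\Omega$ for each edge, and a symmetric relation $D_x$ on $\Omega$ for each vertex $x$. A \emph{solution} is a function $f\colon V(\Delta)\to\Omega$ taking a permitted pair of values on each edge. The \emph{solution graph} $S$ has as vertices the pairs $(o,f)$, where $o\in\{0,1\}$ and $f$ is a solution. It has an edge between $(0,f)$ and $(1,f')$ when $(f(x),f'(x))\in D_x$ for all $x$.

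\begin{lemma}\label{lem:csp}
For each finite set $\Omega$ there is a triple $(\Sigma,R,D)$ with the following property. Suppose a constraint system over $\Omega$ is given, and the barycentric subdivision of $\Delta$ is an induced subgraph of $\Gamma$. Then $B$ contains $2^{\abs{V(\Gamma)}}$ disjoint copies of $S$, each of which is a union of components of $B$.
\end{lemma}

\begin{proof}
Let $\Sigma_0$ consist of the following symbols:
\begin{itemize}
\item a blank;
\item vertex symbols $(c,E;p)$, where $c\in\{1,2,3\}$, $E\subseteq\Omega^2$ is symmetric, and $p\in\Omega$;
\item edge symbols $(c,c',E;p,p')$, where $1\le c<c'\le3$ and $(p,p')\in E\subseteq\Omega^2$.
\end{itemize}
The part before the semicolon is the \emph{shape} of a symbol, and the blank has a shape of its own. Let $R$ relate the blank to every symbol, and relate $(c,c',E;p,p')$ to all symbols $(c,E';p)$ and $(c',E';p')$. Let $D$ relate any two symbols of the same shape, except that for vertex symbols $(c,E;p)$ and $(c,E;p')$ we also require $(p,p')\in E$.

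Put $\Sigma=\Sigma_0\times\{0,1\}$, where $R$ ignores the extra bit and $D$ requires the bits to be equal. Prescribing a shape and a bit at each vertex of $\Gamma$ then cuts out a union of components of $B$.

Fix a proper $3$-coloring of $\Delta$. At a vertex $x$ of $\Delta$, prescribe the shape given by its color and $D_x$. At the midpoint of an edge, prescribe the shape given by the colors of its ends and its permitted pairs. Elsewhere prescribe the blank. For each choice of bits, the resulting subgraph of $B$ is a copy of $S$.
\end{proof}

The hypothesis is easy to arrange. By repeating each coordinate twice, we see that $\Gamma$ contains $I^k$ as an induced subgraph whenever $2k\le\abs{J_{10}}$. The subdivision of a graph with $k$ vertices is an induced subgraph of $I^k$, on vertices of weights $1$ and $2$.

We also fix the finite digraph $\mathsf H$ provided by a theorem of Wrochna \cite[Thm.~3]{Wrochna}. It has the property that the following problem is PSPACE-complete: given two walks in $\mathsf H$ of the same length, decide whether one can be changed into the other, one vertex at a time, through a sequence of walks. Put
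$$\Omega=V(\mathsf H)\times\ZZ/6\times\{0,1,2\}.$$
Given $\varepsilon>0$, choose $q$ with $q/(q+9)>1-\varepsilon$. Let $G_\varepsilon$ be the graph $G$ of Section~\ref{sec:summand} for this $q$ and the triple of Lemma~\ref{lem:csp}.\footnote{Wrochna's theorem is needed only for Theorem~\ref{thm:pspace}. For Theorem~\ref{thm:main}, any set $\Omega$ with at least three elements will do.}

\begin{theorem}\label{thm:main}
The finite graph $G_\varepsilon$ is connected and bipartite, and $A_1(G_\varepsilon)=0$. For every finitely generated abelian group $A$ and all sufficiently large $n$, the group $H_n(G_\varepsilon)$ has a direct summand $A^{\oplus N}$ with
$$N\ge2^{2^{(1-\varepsilon)n}}.$$
\end{theorem}

\begin{proof}
The first assertion was proved in Section~\ref{sec:summand}. Choose a connected finite simplicial complex of positive dimension with first homology $A$, and let $B_0$ be the Hasse diagram of its poset of nonempty faces. This graph is bipartite. Its $4$-cycles are exactly the squares of the standard cubical subdivision of the complex. So $H_1(B_0)\cong A$ by (\ref{eq:low}).

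Let $b_1,\dots,b_k$ be the vertices of $B_0$. We encode $B_0$ by a constraint system using three values, which we name $0,1,2$. Let $\Delta$ consist of a path $x_1,\dots,x_k$ and vertices $y_1,\dots,y_k$, with each $x_i$ joined to each $y_j$. This graph is $3$-colorable.

Along the path permit the pairs $(0,0)$, $(0,1)$, $(1,2)$, and $(2,2)$, with the further restrictions $f(x_1)\ne2$ and $f(x_k)\ne0$. Then exactly one $x_i$ has the value $1$. On the edge $x_iy_j$, require that if $f(x_i)=1$, then $f(y_j)$ is the minimum of $2$ and the distance from $b_i$ to $b_j$. The solutions thus correspond to the vertices of $B_0$.

Let $D_{x_i}$ contain all pairs, and let $D_{y_j}$ contain all pairs except $(0,0)$, $(0,2)$, and $(2,0)$. Two solutions are then related exactly when they correspond to adjacent vertices. So $S$ is the bipartite double cover of $B_0$, which consists of two copies of $B_0$.

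Given $n$, let $m$ be the least multiple of $3$ with $(9+q)m\ge n-1$. For large $n$ we can choose the data classes with $m-3(9+q)\le\abs{J_a}\le m$ so that $\abs J=n$. Then
$$\log_2\abs{V(\Gamma)}=n-1-9m-q=\frac{q}{q+9}\,n-O(1).$$
For large $n$ this exceeds $(1-\varepsilon)n$, and the subdivision of $\Delta$ is an induced subgraph of $\Gamma$. The result follows from Lemma~\ref{lem:csp} and Theorem~\ref{thm:summand}.
\end{proof}

The graph $G_\varepsilon$ has finite cubical dimension. So the homology of $CW^\Box(G_\varepsilon)$ and the injective homology of \cite{JB} both vanish in large degrees. All the classes of Theorem~\ref{thm:main} in those degrees lie off the edge of the degree spectral sequence.

\begin{corollary}\label{cor:homotopy}
If $\varepsilon<\varepsilon'<1$, then $\rank A_n(G_\varepsilon)\ge2^{2^{(1-\varepsilon')n}}$ for infinitely many $n$.
\end{corollary}

\begin{proof}
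Let $X$ be the geometric realization of the cubical set of singular cubes of $G_\varepsilon$. Carranza and Kapulkin \cite{CK24} prove that $\pi_n(X)\cong A_n(G_\varepsilon)$ and $H_n(X)\cong H_n(G_\varepsilon)$. So $X$ is simply connected and of finite type. Its minimal Sullivan model has $a_i=\rank A_i(G_\varepsilon)$ generators in degree $i$ \cite{FHT}. Counting monomials of degree $n$ gives
$$\rank H_n(G_\varepsilon)\le(1+a_2+\dots+a_n)^n.$$
If $a_i<2^{2^{(1-\varepsilon')i}}$ for all large $i$, the right side is at most $2^{O(n2^{(1-\varepsilon')n})}$. This contradicts Theorem~\ref{thm:main}.
\end{proof}

In the next theorem the graph is fixed. The input is a cycle of arbitrary degree $n$, written out as a list of singular cubes with coefficients, each cube being given by its $2^n$ values.

\begin{theorem}\label{thm:pspace}
For every prime $p$, it is PSPACE-complete to decide whether a cycle in $C_*(G_\varepsilon;\FF_p)$ is a boundary. With integer or rational coefficients the problem is PSPACE-hard.
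\end{theorem}

\begin{proof}
A nonzero input of degree $n$ has length at least $2^n$. So the rows and columns of the matrix of $\partial_{n+1}$ are indexed by strings of polynomial length, and its entries are computable in polynomial time. Ranks over $\FF_p$ can be computed in space polylogarithmic in the size of the matrix \cite{Mulmuley}. Hence the problem is in PSPACE.

For hardness, let $w,w'$ be walks in $\mathsf H$ with $k\ge2$ vertices. Let $\Delta$ be a path $x_1,\dots,x_k$. Permit the values $(a,u,t)$ and $(a',u',t')$ on $x_i$ and $x_{i+1}$ when $(a,a')$ is an arc of $\mathsf H$ and $(u,t)=(u',t')$. A solution is then a walk together with a pair $(u,t)\in\ZZ/6\times\{0,1,2\}$. Let $D_{x_i}$ relate $(a,u,t)$ to $(a',u',t')$ in two cases:
\begin{itemize}
\item $a=a'$, $t=t'$, and $u'=u\pm1$;
\item $u=u'$ and $\abs{t-t'}=1$, with $a=a'$ unless $\min(t,t')\equiv i\bmod2$.
\end{itemize}

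Then $S$ consists of two copies of the box product of a $6$-cycle with a bipartite graph $M$. The vertices of $M$ are the pairs (walk, $t$). Its edges between $t=0$ and $t=1$ allow changes in the even positions, and its edges between $t=1$ and $t=2$ allow changes in the odd positions. Changes in nonconsecutive positions can be made one at a time. So $(w,0)$ and $(w',0)$ lie in the same component of $M$ exactly when the answer to Wrochna's problem is yes.

Let $z$ and $z'$ be the hexagons over these two vertices, in one copy of the product. If the vertices lie in the same component, then $z$ and $z'$ are homologous. Otherwise they are not, since they lie in different components and each is nonzero by projection to the $6$-cycle.

The cube $I^{2d}$ contains an induced path with at least $2^d$ vertices. Indeed, given an induced path in $I^{2d}$, place copies of it over $00$ and $11$ in $I^{2d+2}$, and join their last vertices through $01$. We may therefore apply Lemma~\ref{lem:csp} with $n=O(\log k)$. By Theorem~\ref{thm:summand}, the cycle $\iota(z-z')$ is a boundary exactly when the answer is yes, for each of the coefficient rings in question. This cycle has at most $12\cdot6^n(12m)^{10}$ terms, and it can be written down from the formula for $\iota$ in time polynomial in $k$.
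\end{proof}

The graphs $G_\varepsilon$ are very large and were built for the purpose. We have not shown that any familiar small graph behaves in the same way.

\begin{Quest}
Do the Betti numbers of the Greene sphere grow doubly exponentially?
\end{Quest}

A gap also remains between Theorem~\ref{thm:main} and the upper bound (\ref{eq:trivial}).

\begin{Quest}
Are there a finite graph $G$ and a constant $c>0$ such that $\rank H_n(G)\ge2^{c2^n}$ for all large $n$?
\end{Quest}

\end{document}
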